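\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thmi}{Theorem \ref{thm:main}}
\newtheorem*{cori}{Corollary \ref{cor:JL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\sset}{\mathit{sSet}}
\newcommand{\dset}{\mathit{dSet}}
\newcommand{\sdset}{\mathit{sdSet}}
\newcommand{\oper}{\mathit{Oper}}
\newcommand{\soper}{\mathit{sOper}}
\newcommand{\scat}{\mathit{sCat}}
\newcommand{\hcN}{\mathit{hcN}_d}
\newcommand{\Ex}{\operatorname{Ex}^\infty}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\pp}{\mathbin{\widehat{\boxtimes}}}

\title{Dendroidal sets and degreewise free operads}
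\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cisinski and Moerdijk that the
homotopy coherent nerve is a right Quillen equivalence from simplicial
operads to dendroidal sets. The Boardman--Vogt construction on a normal
dendroidal set is a free operad in each simplicial degree, and the coherent
nerve can be computed one degree at a time. These two facts show, by
induction on skeleta, that the derived unit is a weak equivalence. The proof
uses no Segal operads, no complete Segal spaces and no tensor product of
dendroidal sets. It contains a proof of the Joyal--Lurie comparison between
quasi-categories and simplicial categories.
\end{abstract}

\maketitle

\section*{Introduction}

Simplicial operads and dendroidal sets are two settings for the homotopy
theory of operads. In the first, operations form spaces and compose strictly.
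In the second, introduced by Moerdijk and Weiss \cite{MW1,MW2}, composites
are specified only up to coherent homotopy. The Boardman--Vogt construction
$W_!$ and the homotopy coherent nerve $\hcN$ pass from one to the other. Our
purpose is to give a direct proof of the following result of Cisinski and
Moerdijk \cite[Theorem 8.15]{CM3}. Throughout, operads are coloured and
symmetric, and may have nullary operations.

\begin{thmi}
The adjunction $W_!:\dset\rightleftarrows\soper:\hcN$ is a Quillen
equivalence.
\end{thmi}

The case of operads with only unary operations is the theorem of Joyal
\cite{Jo} and Lurie \cite{Lu}. We obtain it as a consequence.

\begin{cori}
The homotopy coherent nerve is a right Quillen equivalence from simplicial
categories to simplicial sets with the Joyal model structure.
\end{cori}

The proof in \cite{CM3} goes through complete dendroidal Segal spaces and
Segal operads. It needs the comparison theorems of \cite{CM2}, the
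description of weak equivalences of $\infty$-operads by their spaces of
operations, a further (``tame'') model structure on preoperads, and an
analysis of the nerve of a free extension of an arbitrary $\Sigma$-cofibrant
operad. The account of Heuts and Moerdijk \cite[Chapter 14]{HM} and the
equivariant version of Bonventre and Pereira \cite{BP1} also pass through
Segal objects and an auxiliary model structure. Chu and Haugseng \cite{CH}
rectify Segal-type operads by $\infty$-categorical methods, starting from a
rectification theorem for algebras over operads. For categories, the proofs
of Lurie \cite{Lu} and of Dugger and Spivak \cite{DS} determine the mapping
spaces of $W_!X$, by straightening and by necklaces respectively.

We never determine the spaces of operations of $W_!X$. Instead we show that
the functor $X\mapsto\hcN(\Ex W_!X)$ takes cell attachments to homotopy
pushouts. The derived unit is easily seen to be a weak equivalence on
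representables, so it is then a weak equivalence on all normal dendroidal
sets. There are three steps.
\begin{itemize}
\item[(1)] For every simplicial operad $P$, the dendroidal set $\hcN(\Ex P)$
is a homotopy colimit of the ordinary nerves $N_d(P_k)$.
\item[(2)] For normal $X$, each operad $(W_!X)_k$ is free, and attaching a
cell to $X$ adds free generators to it.
\item[(3)] The nerve of a free operad is weakly equivalent to the union of
its colours and its generating corollas.
\end{itemize}
Step (2) is read off from the definition of $W_!$, and step (3) needs a single
filtration by the number of vertices. Step (1) is formal once we have a good
model for the homotopy colimit, and we build one from cartesian products.

From the literature we take the two model structures which occur in the
statement, the elementary properties of the category of trees, and some
general facts about model categories. Each is stated before or where it is
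used. No result is imported from \cite{CM3}.

Several ingredients have antecedents. Working degreewise with free objects is
the method of Dwyer and Kan \cite{DK}. The comparison of the degreewise and
coherent nerves behind (1) goes back to Joyal \cite{Jo}; see \cite{Ar} for a
refinement, and \cite[Theorem 8.14]{CM3} and \cite[Section 4.4]{BP1} for
operads. Our realization functor replaces the one which
\cite[Section 6]{CM2}, following Joyal and Tierney \cite{JT}, builds from the
tensor product. Statement (3) is a special case of
\cite[Corollary 3.8]{CM3}; it has a much shorter proof, by the filtration
used for Segal cores in \cite[Proposition 2.4]{CM2}. The verification that
$(W_!,\hcN)$ is a Quillen pair follows \cite[Section 7]{MW2} and
\cite[Section 4]{CM3}. What is new, to our knowledge, is that (1)--(3) can be
proved and combined inside dendroidal sets, so that the intermediate models
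for $\infty$-operads are not needed at all.

Section \ref{sect:1} fixes notation and recalls the two model structures.
Section \ref{sect:2} proves (3). Section \ref{sect:3} proves (2), and shows
that $\hcN$ is a right Quillen functor which detects weak equivalences
between fibrant objects. Section \ref{sect:4} constructs the realization
functor. In Section \ref{sect:5} we prove (1) and deduce the theorem.

\section{Simplicial operads and dendroidal sets}\label{sect:1}

\begin{paragr}
A simplicial operad $P$ is a simplicial object $(P_k)_{k\geq0}$ in the
category $\oper$ of operads in sets, with a constant set of colours. Colimits
in their category $\soper$ are computed degreewise. A \emph{profile} is a
tuple of colours $c=(c_1,\dots,c_n;c_0)$, and $P(c)$ is the corresponding
simplicial set of operations. A map $f:P\to Q$ has a property \emph{locally}
if all the maps $P(c)\to Q(fc)$ have it.

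Applying a functor which preserves finite products to each $P(c)$ gives a new
operad with the same colours. This defines $\pi_0P$, $\Ex P$, and $P^K$ for a
simplicial set $K$. We write $C_n[K]$ for the simplicial operad which, in
degree $k$, is freely generated by the set $K_k$ of operations of profile
$(1,\dots,n;0)$. A map $C_n[K]\to P$ is thus a profile $c$ with $n$ inputs
together with a map $K\to P(c)$.

A map in $\oper$ is called essentially surjective, or an isofibration, if the
induced functor on categories of unary operations is so.
\end{paragr}

\begin{thm}[Stanculescu {\cite[Theorem 3.5]{St}}; see also \cite{Ro,CM3}]
\label{thm:soper}
There is a model structure on $\soper$ in which $f$ is a weak equivalence if
it is a local weak equivalence and $\pi_0f$ is essentially surjective, and a
fibration if it is a local Kan fibration and $\pi_0f$ is an isofibration.
\end{thm}

The trivial fibrations are the local trivial fibrations which are surjective
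on colours. It follows that $C_n[-]$ preserves cofibrations and trivial
cofibrations. The map $P\to\Ex P$ is a fibrant replacement.

\begin{paragr}\label{par:trees}
For this paragraph and the next, see \cite{MW1,MW2} and
\cite[Section 1]{CM1}. A finite rooted tree $T$ is regarded as the operad
whose colours are its edges and which is freely generated by its vertices.
Its operations are the subtrees of $T$ with an ordering of their leaves, and
composition is grafting. Trees form a full subcategory $\Omega$ of $\oper$.
It contains the tree $\eta$ with no vertex and the corollas $C_n$, $n\geq0$.
We write $\dset$ for the category of presheaves on $\Omega$ and $\Omega[T]$
for the representables, and we abbreviate $\Omega[\eta]$ to $\eta$.

A \emph{face} of $T$ is a subobject of $T$ in $\Omega$. Each face is uniquely
of the form $V/D$, obtained from a subtree $V$ by contracting a set $D$ of
inner edges of $V$. Each map to $T$ factors uniquely as a split epimorphism
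followed by a face. Hence any subobject of $\Omega[T]$ is the colimit of the
faces it contains. The boundary $\partial\Omega[T]$ contains all faces except
$T$. For an inner edge $e$, the inner horn $\Lambda^e[T]$ contains all faces
except $T$ and $T/e$. A map $S\to T$ is \emph{tall} if it factors through no
proper subtree of $T$; equivalently, it sends the root to the root and the
leaves bijectively to the leaves.

The nerve $N_d:\oper\to\dset$ is given by $N_d(P)_T=\Hom(T,P)$. It has a left
adjoint $\tau_d$. The operad $\tau_dX$ is generated by the corollas of $X$,
with their symmetric group actions, subject to two kinds of relations:
degenerate corollas are identities, and the inner face of a dendrex with two
vertices is the composite of its two outer faces.
\end{paragr}

\begin{paragr}\label{par:normal}
A monomorphism $X\to Y$ is \emph{normal} if $\operatorname{Aut}(T)$ acts
freely on $Y_T-X_T$ for all $T$, and $Y$ is normal if $\varnothing\to Y$ is.
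Representables are normal, and so is any object which maps to a normal one.
The normal monomorphisms form the saturation of the boundary inclusions. A
normal $X$ is the union of its skeleta $\Sk_mX$, generated by the dendrices
with at most $m$ vertices. Here $\Sk_0X$ is a sum of copies of $\eta$, and
for $m\geq1$ there is a pushout
\begin{equation}\label{eq:skeleton}
\begin{split}
\xymatrix{
\coprod_i\partial\Omega[T_i]\ar[r]\ar[d]&\Sk_{m-1}X\ar[d]\\
\coprod_i\Omega[T_i]\ar[r]&\Sk_mX}
\end{split}
\end{equation}
in which each $T_i$ has $m$ vertices, so that
$\partial\Omega[T_i]=\Sk_{m-1}\Omega[T_i]$.

The saturation of the inner horn inclusions is the class of \emph{inner
anodyne} maps. Maps with the right lifting property against them are
\emph{inner fibrations}, and $X$ is an \emph{$\infty$-operad} if $X\to\ast$
is an inner fibration.
\end{paragr}

\begin{thm}[{\cite[Theorem 2.4]{CM1}}]\label{thm:dset}
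There is a model structure on $\dset$ with the normal monomorphisms as
cofibrations and the $\infty$-operads as fibrant objects. Inner anodyne maps
are weak equivalences. A map $f$ between $\infty$-operads is a fibration
exactly when it is an inner fibration and $\tau_df$ is an isofibration.
\end{thm}

\begin{paragr}\label{par:E}
Fix a normal dendroidal set $E$ such that $E\to\ast$ is a trivial fibration.
The functor $E\times(-)$ preserves colimits and turns monomorphisms into
cofibrations between cofibrant objects, and each projection $E\times X\to X$
is a trivial fibration. Consequently \emph{sums, pushouts along
monomorphisms, and colimits of sequences of monomorphisms are homotopy
colimits in $\dset$}, whether or not the objects are normal.
\end{paragr}

\section{Nerves of free operads}\label{sect:2}

\begin{paragr}\label{par:free}
Let $P$ be an operad in sets, and let $G$ be a set each of whose elements is
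assigned a profile in $P$. We write $P[G]$ for the operad obtained by freely
adjoining the elements of $G$ as operations. Likewise $N_d(P)[G]$ is the
dendroidal set obtained from $N_d(P)$ by attaching, for each element of $G$,
a corolla $\Omega[C_n]$ along its boundary $\eta\amalg\dots\amalg\eta$. There
is a canonical map $N_d(P)[G]\to N_d(P[G])$.

An operad is \emph{free} if it has the form $C[G]$, where $C$ is a set of
colours, viewed as an operad with only identities. A \emph{$G$-tree} is a
planar tree with edges labelled in $C$ and vertices labelled in $G$,
compatibly with profiles. The operations of $C[G]$ are the isomorphism
classes of $G$-trees equipped with an arbitrary ordering of their leaves.
Being planar, a $G$-tree has no nontrivial automorphism. We choose one
$G$-tree $T$ in each isomorphism class. Its labels define a map
$x_T:T\to C[G]$.
\end{paragr}

\begin{prop}\label{prop:free}
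The map $N_d(C)[G]\to N_d(C[G])$ is inner anodyne.
\end{prop}

\begin{proof}
Every dendrex $y:S\to C[G]$ is uniquely of the form $x_T\alpha$, with $T$ one
of the chosen $G$-trees and $\alpha:S\to T$ tall. (This is the familiar
generic factorization; compare \cite{Ko}.) Indeed, $y$ colours the edges of
$S$ and assigns to each vertex $v$ a $G$-tree $T_v$, with its leaves matched
to the inputs of $v$. Grafting the $T_v$ according to $S$ gives $T$ and
$\alpha$. Conversely, a tall map $\alpha$ exhibits $T$ as the grafting of the
subtrees $\alpha(v)$. So $y$ determines $(T,\alpha)$ up to an isomorphism of
$G$-trees, which must be the identity.

Let $Z_m\subset N_d(C[G])$ be the union of the images of the $x_T$ for which
$T$ has at most $m$ vertices. Let $B[T]\subset\Omega[T]$ be the union of the
proper subtrees of $T$; its complement consists of the tall maps. Since a
subtree of a $G$-tree is a $G$-tree, we have a square
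$$\xymatrix{
\coprod_TB[T]\ar[r]\ar[d]&Z_{m-1}\ar[d]\\
\coprod_T\Omega[T]\ar[r]&Z_m}$$
where $T$ runs over the chosen $G$-trees with $m$ vertices. By unique
factorization, the lower map is a bijection between the complements of the
two vertical inclusions. So the square is a pushout. As $Z_0=N_d(C)$, the
case $m=1$ gives $Z_1=N_d(C)[G]$.

It remains to see that $B[T]\to\Omega[T]$ is inner anodyne when $T$ has an
inner edge $e$. This is a case of \cite[Lemma 5.1]{MW2}; here is the
argument. List the sets $D$ of inner edges with $e\notin D$ in order of
decreasing size, and adjoin the faces $T/D$ to $B[T]$ one at a time. When we
reach $T/D$, its faces which lie in a proper subtree of $T$ are already
present. So are the faces $T/D'$ with $D'-\{e\}\supsetneq D$. The remaining
two, $T/D$ and $T/(D\cup\{e\})$, are not: if either were a face of an earlier
$T/D''$, we would have $D''\subsetneq D$. Each step is therefore a pushout of
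$\Lambda^e[T/D]\to\Omega[T/D]$.
\end{proof}

\begin{cor}\label{cor:free}
Let $P\to Q$ be any map between free operads, and let $P[G]$ be obtained by
freely adjoining operations to $P$. Then $N_d(P)\to N_d(P[G])$ is a
monomorphism, and
$$N_d(P[G])\amalg_{N_d(P)}N_d(Q)\longrightarrow N_d(Q[G])$$
is a weak equivalence.
\end{cor}

\begin{proof}
The first assertion is clear from the description of free operads by trees.
Write $P=C[G']$. In the sequence
$$N_d(C)[G'\amalg G]\longrightarrow N_d(P)[G]\longrightarrow N_d(P[G]),$$
the first map is a pushout of $N_d(C)[G']\to N_d(P)$. By the proposition, both
it and the composite are inner anodyne. So the second map is a weak
equivalence, and the same holds for $Q$. Now consider the diagram
$$\xymatrix{
N_d(P)\ar[r]\ar[d]&N_d(P)[G]\ar[r]^{\sim}\ar[d]&N_d(P[G])\ar[d]\\
N_d(Q)\ar[r]&N_d(Q)[G]\ar[r]^{\sim}&N_d(Q[G]).}$$
The left square is a pushout along a monomorphism. By \ref{par:E}, the outer
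rectangle is homotopy cocartesian, which gives the second assertion.
\end{proof}

Note that $P\to Q$ is not required to send generators to generators.

\section{Cells of the Boardman--Vogt construction}\label{sect:3}

\begin{paragr}\label{par:W}
For a tree $V$, let $\square(V)$ be the product of copies of $\Delta[1]$
indexed by the inner edges of $V$. The coordinate $t_a$ is called the
\emph{length} of the edge $a$. The simplicial operad $W(T)$ is obtained from
$T$ by replacing each operation, given by a subtree $V$, with the cube
$\square(V)$. Composition grafts subtrees and gives length $1$ to a newly
created inner edge. If $\alpha:S\to T$ takes the operation $U$ to the
operation $V$, the induced map $\square(U)\to\square(V)$ gives an inner edge
of $V$ the maximum of the lengths of its preimages in $U$, or $0$ if it has
none.

The functor $W_!:\dset\to\soper$ is the extension of $W$ by colimits. Its
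right adjoint is given by $\hcN(P)_T=\Hom(W(T),P)$. The natural map
$\varepsilon:W(T)\to T$ is a weak equivalence which identifies $\pi_0W(T)$
with $T$. Hence $\hcN(P)=N_d(P)$ when $P$ is an operad in sets.

We write $\partial\square(T)$ for the union of the facets of $\square(T)$; it
is empty when $T$ is a corolla. We write $\sqcap^e(T)$ for the union of all
facets except $\{t_e=0\}$. The next proposition is well known; see \cite{BP2}
for a treatment by necklaces.
\end{paragr}

\begin{prop}\label{prop:cells}
Let $T\neq\eta$ be a tree with $n$ leaves.
\begin{itemize}
\item[(i)] The map $W_!\partial\Omega[T]\to W(T)$ is a pushout of
$C_n[\partial\square(T)]\to C_n[\square(T)]$.
\item[(ii)] For an inner edge $e$, the map $W_!\Lambda^e[T]\to W(T)$ is a
pushout of $C_n[\sqcap^e(T)]\to C_n[\square(T)]$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a planar structure on $T$. A colouring of the edges of $T$ by colours
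of a simplicial operad $P$ then gives each face $F$ a profile $c_F$. A map
$W(F)\to P$ consists of a colouring and maps $\square(V)\to P(c_V)$, one for
each subtree $V\neq\eta$ of $F$, compatible with grafting.

Let $A\subset\Omega[T]$ contain all the edges. It is the colimit of its faces,
and inclusions of faces are composites of subtree inclusions and maps
$F/a\to F$. So a map $W_!A\to P$ consists of a colouring of $T$ and maps
$\varphi_F:\square(F)\to P(c_F)$, one for each face $F\neq\eta$ in $A$, such
that for every inner edge $a$ of $F$,
\begin{equation}\label{eq:phi}
\varphi_F|_{t_a=0}=\varphi_{F/a}\qquad\text{and}\qquad
\varphi_F|_{t_a=1}=\varphi_{F_a}\circ_a\varphi_{F^a}.
\end{equation}
Here $F_a$ and $F^a$ are the parts of $F$ below and above $a$.

Suppose such data are given for $A=\partial\Omega[T]$. The right hand sides
of \eqref{eq:phi} for $F=T$ define a map on each facet of $\square(T)$. Two
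of these agree on an intersection $\{t_a=i,\,t_b=j\}$. Indeed, by
\eqref{eq:phi} for the proper faces and associativity in $P$, both are
computed there as follows: contract those of $a,b$ which have length $0$, cut
at those which have length $1$, and compose the maps $\varphi$ of the pieces.
We obtain a map $\partial\square(T)\to P(c_T)$, naturally in $P$. To extend
the data to $\Omega[T]$ is exactly to extend this map to $\square(T)$. This
is the universal property asserted in (i).

For $A=\Lambda^e[T]$ we obtain in the same way a map
$\sqcap^e(T)\to P(c_T)$. An extension $\varphi_T$ of it forces
$\varphi_{T/e}=\varphi_T|_{t_e=0}$. The equations \eqref{eq:phi} for $T/e$
then hold: restrict those for $T$ and $a\neq e$ to $t_e=0$, and use those for
$T/a$, $T_a$ and $T^a$. This proves (ii).
\end{proof}

\begin{cor}\label{cor:degreewise}
If $X$ is normal, each operad $(W_!X)_k$ is free. In each degree $k$, the
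image under $W_!$ of the square \eqref{eq:skeleton} has the form
$$\xymatrix{P\ar[r]\ar[d]&Q\ar[d]\\ P[G]\ar[r]&Q[G]}$$
with $P$ and $Q$ free.
\end{cor}

\begin{proof}
In degree $k$, a pushout of $C_n[\partial\square(T)]\to C_n[\square(T)]$
freely adjoins the $k$-simplices of $\square(T)$ which are not in its
boundary. So the square has the stated form for some operads $P$ and $Q$. As
$W_!\Sk_0X$ has only identities, it follows that $(W_!X)_k$ is free for every
normal $X$. This applies in particular to the two upper corners of
\eqref{eq:skeleton}.
\end{proof}

\begin{prop}\label{prop:pair}
The adjunction $(W_!,\hcN)$ is a Quillen pair.
\end{prop}

\begin{proof}
It suffices that $W_!$ preserve cofibrations and that $\hcN$ preserve
fibrations between fibrant objects \cite[Proposition 7.15]{JT}. The first
condition follows from Proposition \ref{prop:cells}(i), since
$\varnothing\to\eta$ is a cofibration of simplicial operads. By Proposition
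\ref{prop:cells}(ii), $\hcN$ takes fibrations to inner fibrations. In view of
Theorem \ref{thm:dset}, it remains to identify $\tau_d\hcN(P)$ naturally with
$\pi_0P$.

We use the presentation in \ref{par:trees}. The corollas of $\hcN(P)$ are the
operations of $P_0$. By \eqref{eq:phi}, a dendrex with two vertices, outer
faces $p,q$ and inner face $r$, is a $1$-simplex from $r$ to $p\circ_aq$. The
degenerate $1$-simplices impose the composition law of $P_0$. The remaining
relations identify the two ends of a $1$-simplex, and every $1$-simplex
occurs, with $p$ an identity. The operad so presented is $\pi_0P$.
\end{proof}

\begin{prop}\label{prop:detect}
Let $f:P\to Q$ be a map of fibrant simplicial operads. If $\hcN(f)$ is a weak
equivalence, so is $f$.
\end{prop}

\begin{proof}
A right Quillen functor preserves weak equivalences between fibrant objects.
After factoring $f$, we may thus assume that $f$ is a fibration, so that
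$\hcN(f)$ is a trivial fibration. Lifting against the boundaries of $\eta$ and
of the corollas shows that $f$ is surjective on colours, and that each Kan
fibration $P(c)\to Q(fc)$ is surjective on vertices. Let $p$ be a vertex of
$P(c)$ and let $Z$ be the fibre containing it. It suffices to show that
$\pi_d(Z,p)$ is trivial for all $d\geq0$.

Let $T$ be the corolla $C_n$ of the arity of $p$, with a chain of $d+1$ unary
vertices added below its root. Let $e$ be one of its $d+1$ inner edges. Since
$Z$ is a Kan complex, any element of $\pi_d(Z,p)$ is represented by a map
$z:\square(T/e)\to Z$ with constant value $p$ on the boundary. Let
$x=(\varphi_F)$ be the dendrex obtained from $p$ by the degeneracy
$T\to C_n$. Its components $\varphi_T$ and $\varphi_{T/e}$ are constant at
$p$.

Discard $\varphi_T$ and replace $\varphi_{T/e}$ by $z$. The equations
\eqref{eq:phi} for the proper faces still hold, because they involve
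$\varphi_{T/e}$ only through its boundary. We obtain a map
$\partial\Omega[T]\to\hcN(P)$ lying over the boundary of $f(x)$, and we
extend it to a dendrex over $f(x)$. The top component of this dendrex is a
map $\square(T)\to Z$ which is $z$ on the facet $\{t_e=0\}$ and is constant at
$p$ on all the others. This is a nullhomotopy of $z$.
\end{proof}

\section{Realization of simplicial dendroidal sets}\label{sect:4}

\begin{paragr}\label{par:reedy}
Let $\sdset$ be the category of presheaves on $\Delta\times\Omega$. An object
$Y$ may be seen as a diagram of dendroidal sets $Y_k$ or of simplicial sets
$Y_T$. A map $Y\to Y'$ is a \emph{degreewise equivalence} if every
$Y_k\to Y'_k$ is a weak equivalence in $\dset$. It is a \emph{treewise
equivalence} if every $Y_T\to Y'_T$ is a weak homotopy equivalence. We regard
dendroidal sets as simplicially constant objects of $\sdset$.

For a dendroidal set $A$ and a simplicial set $K$, put
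$(A\boxtimes K)_{k,T}=A_T\times K_k$. For monomorphisms $u:A\to B$ and
$v:K\to L$, let $u\pp v$ be the inclusion
$A\boxtimes L\cup B\boxtimes K\to B\boxtimes L$. The category $\sdset$ has two
Reedy model structures. In both, the cofibrations are generated by the maps
$u\pp v$ with $u$ and $v$ boundary inclusions.
\begin{itemize}
\item[(a)] In the Reedy structure over $\Delta$ \cite[Theorem 5.2.5]{Ho}, the
weak equivalences are the degreewise ones. The fibrations are the maps with
the right lifting property against all $u\pp v$ with $u$ a trivial
cofibration and $v$ a boundary inclusion.
\item[(b)] In the generalized Reedy structure over $\Omega$
\cite[Theorem 1.6]{BM}, the weak equivalences are the treewise ones. The
fibrations are the maps with the right lifting property against all $u\pp v$
with $u$ a boundary inclusion and $v$ a horn inclusion.
\end{itemize}
A monomorphism $Y\to Y'$ with every $Y'_k$ normal is a cofibration, since its
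relative latching maps over $\Delta$ are monomorphisms with normal target.
\end{paragr}

\begin{paragr}
Let $\nabla[k]$ be the dendroidal set whose $T$-dendrices are all the
functions from the set of edges of $T$ to $\{0,\dots,k\}$. A map
$X\to\nabla[k]$ is just a function $X_\eta\to\{0,\dots,k\}$. Hence
$\nabla[k]\to\nabla[0]=\ast$ is a trivial fibration. The cosimplicial object
$\nabla[\bullet]$ extends by colimits to a functor $\nabla:\sset\to\dset$. We
define the \emph{realization} of an object $Y$ of $\sdset$ to be the
dendroidal set
$$|Y|=\int^{[k]\in\Delta}Y_k\times\nabla[k].$$
Realization is a left adjoint. For a dendroidal set $A$ it satisfies
$$|A|=A,\qquad|A\boxtimes K|=A\times\nabla K,\qquad|A\times Y|=A\times|Y|.$$
\end{paragr}

\begin{lemma}\label{lemma:nabla}
The functor $\nabla$ preserves monomorphisms, and the functor
$(A,K)\mapsto A\times\nabla K$ preserves weak equivalences in each variable.
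\end{lemma}

\begin{proof}
The set $\nabla(\partial\Delta[k])_T$ is the colimit, over the nonempty
proper subsets $I$ of $\{0,\dots,k\}$, of the sets of functions from the
edges of $T$ to $I$. Each function comes from a least such $I$, namely its
image. So this colimit is the set of non-surjective functions, and
$\nabla(\partial\Delta[k])\to\nabla[k]$ is injective. The first assertion
follows by attaching cells.

The projections $A\times\nabla[k]\to A$ are trivial fibrations. Thus, for a
weak equivalence $A\to B$, the map $A\times\nabla K\to B\times\nabla K$ is a
weak equivalence when $K$ is a simplex. By \ref{par:E} and induction on
skeleta, it is one for every $K$.

For the second variable we may now assume that $A$ is normal. The functor
$A\times\nabla(-)$ then preserves colimits and cofibrations, and takes each
$\Delta[k]\to\Delta[0]$ to a weak equivalence. Any functor from $\sset$ to a
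model category with these properties preserves weak equivalences
\cite[Proposition 3.6.8]{Ho}.
\end{proof}

\begin{prop}\label{prop:real}
Realization preserves monomorphisms, and takes both degreewise equivalences
and treewise equivalences to weak equivalences.
\end{prop}

\begin{proof}
Let $u:A\to B$ be a normal monomorphism and $v:K\to L$ a monomorphism. Then
$|u\pp v|$ is the inclusion
$$A\times\nabla L\cup B\times\nabla K\longrightarrow B\times\nabla L.$$
It is normal, because its complement maps to the complement of $u$. By the
lemma and \ref{par:E}, it is a weak equivalence as soon as $u$ or $v$ is one.
So realization is a left Quillen functor for both structures of
\ref{par:reedy}. With Ken Brown's lemma \cite[Lemma 1.1.12]{Ho}, this proves
the proposition for maps between degreewise normal objects.

For an arbitrary map $f$, apply this to $E\times f$. We have
$|E\times f|=E\times|f|$, and $E\times(-)$ detects weak equivalences. It also
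detects monomorphisms, since no $E_T$ is empty.
\end{proof}

\section{Strictification}\label{sect:5}

\begin{paragr}
The category $\soper$ is enriched in simplicial sets by
$\sHom(Q,P)_k=\Hom(Q,P^{\Delta[k]})$. To a simplicial operad $P$ we attach
two objects of $\sdset$:
$$N(P)_T=\sHom(T,P)\qquad\text{and}\qquad H(P)_T=\sHom(W(T),P).$$
In degree $k$ they are $N(P)_k=N_d(P_k)$ and $H(P)_k=\hcN(P^{\Delta[k]})$. The
maps $\varepsilon:W(T)\to T$ and $P\to P^{\Delta[k]}$ induce natural maps
$$N(P)\longrightarrow H(P)\longleftarrow\hcN(P).$$
\end{paragr}

\begin{prop}\label{prop:nerves}
For every simplicial operad $P$, the natural maps
$$|N(P)|\longrightarrow|N(\Ex P)|\longrightarrow|H(\Ex P)|
\longleftarrow\hcN(\Ex P)$$
are weak equivalences of dendroidal sets.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:real} three times. Put $Q=\Ex P$.

The simplicial set $N(P)_T$ is a sum, over the colourings of $T$, of finite
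products of spaces $P(c)$, one for each vertex. So $N(P)\to N(Q)$ is a
treewise equivalence.

The map $\varepsilon:W(T)\to T$ has a section $s$, which gives length $1$ to
every inner edge. The maps
$$\square(V)\times\Delta[1]\longrightarrow\square(V),\qquad
((t_a)_a,t)\longmapsto(\max(t_a,t))_a,$$
are compatible with composition, because they keep a length $1$ equal to $1$.
They define a $1$-simplex of $\sHom(W(T),W(T))$ from the identity to
$s\varepsilon$. Hence $N(Q)_T\to H(Q)_T$ is a simplicial homotopy equivalence
for each $T$, and $N(Q)\to H(Q)$ is a treewise equivalence.

Finally, each $Q\to Q^{\Delta[k]}$ is a weak equivalence between fibrant
simplicial operads. By Proposition \ref{prop:pair}, $\hcN(Q)\to H(Q)$ is a
degreewise equivalence.
\end{proof}

\begin{prop}\label{prop:unit}
For every normal dendroidal set $X$, the derived unit
$$u_X:X\longrightarrow U(X)=\hcN(\Ex W_!X)$$
is a weak equivalence.
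\end{prop}

\begin{proof}
Suppose first that $X=\Omega[T]$. The map $\Ex W(T)\to\Ex T=T$ is a weak
equivalence between fibrant simplicial operads. It induces a weak equivalence
$U(X)\to\hcN(T)=X$, whose composite with $u_X$ is the identity. So $u_X$ is a
weak equivalence.

Next we show that $U$ takes each square \eqref{eq:skeleton} to a homotopy
cocartesian square. Write $A\to B$ for the left vertical map of that square.
By Corollaries \ref{cor:degreewise} and \ref{cor:free}, the map
$N(W_!A)\to N(W_!B)$ is a monomorphism, and
$$N(W_!B)\amalg_{N(W_!A)}N(W_!\Sk_{m-1}X)\longrightarrow N(W_!\Sk_mX)$$
is a degreewise equivalence. Realization preserves pushouts. By Proposition
\ref{prop:real} and \ref{par:E}, the functor $|N(W_!(-))|$ therefore takes
\eqref{eq:skeleton} to a homotopy cocartesian square. By Proposition
\ref{prop:nerves}, so does $U$.

The functors $W_!$ and $\Ex$ preserve sums and filtered colimits. So does
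$\hcN$, because trees are connected, and because a dendrex is given by
finitely many colours and cubes subject to finitely many equations
\eqref{eq:phi}. Hence $U$ preserves sums and filtered colimits. In particular,
$u_X$ is a weak equivalence when $X$ is a sum of representables.

We now prove, by induction on $m$, that $u_X$ is a weak equivalence for all
normal $X$ with $X=\Sk_mX$. For $m=0$, such an $X$ is a sum of representables.
For $m\geq1$, the unit maps the homotopy cocartesian square
\eqref{eq:skeleton} to another homotopy cocartesian square. It is a weak
equivalence at the two upper corners by induction, and at the lower left
corner, which is a sum of representables. So it is one at the fourth corner.

For a general normal $X$, the map $u_X$ is the colimit of the maps
$u_{\Sk_mX}$. The maps $W_!\Sk_{m-1}X\to W_!\Sk_mX$ are injective by Corollary
\ref{cor:degreewise}, and both $\Ex$ and $\hcN$ preserve injections. So source
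and target are colimits of sequences of monomorphisms, and $u_X$ is a weak
equivalence by \ref{par:E}.
\end{proof}

\begin{thm}\label{thm:main}
The adjunction $W_!:\dset\rightleftarrows\soper:\hcN$ is a Quillen equivalence
for the model structures of Theorems \ref{thm:dset} and \ref{thm:soper}.
\end{thm}

\begin{proof}
It is a Quillen pair by Proposition \ref{prop:pair}. A Quillen pair is a
Quillen equivalence if its right adjoint detects weak equivalences between
fibrant objects and its derived unit is a weak equivalence at every cofibrant
object \cite[Corollary 1.3.16]{Ho}. These conditions are Propositions
\ref{prop:detect} and \ref{prop:unit}.
\end{proof}

The slice categories $\dset/\eta$ and $\soper/\eta$ are the categories $\sset$
of simplicial sets and $\scat$ of simplicial categories. The model structures
they inherit are those of Joyal and of Bergner.

\begin{cor}\label{cor:JL}
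The adjunction $W_!:\sset\rightleftarrows\scat:\mathit{hcN}$ is a Quillen
equivalence between the Joyal and Bergner model structures.
\end{cor}

\begin{proof}
The functors $W_!$, $\Ex$ and $\hcN$ all send $\eta$ to $\eta$, and the operad
$\eta$ is fibrant. So Propositions \ref{prop:pair}, \ref{prop:detect} and
\ref{prop:unit} restrict to the slice categories, and the same criterion
applies.
\end{proof}

\end{document}
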